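\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Computer-free upper bounds on the size of $4$-cycle-free subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Hu, Lidick\'y and Liu proved with a computer that a $4$-cycle-free subgraph of the hypercube has edge density at most $0.6068+o(1)$. We give a short proof of the weaker bound $0.611+o(1)$, in which every step can be checked by hand. The same counting gives $(1+\sqrt2)/4+o(1)$, where $(1+\sqrt2)/4<0.6036$, for subgraphs whose empty squares satisfy a balance condition. We do not recover the constant $0.6068$ for all subgraphs.
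\end{abstract}

\section{Introduction}

The hypercube $\Q_n$ has vertex set $\{0,1\}^n$, and its edges join the vertices that differ in a single coordinate. We call the coordinates \emph{directions} and the $4$-cycles of $\Q_n$ \emph{squares}. The \emph{density} of a subgraph $G$ is $\rho(G)=e(G)/(n2^{n-1})$. Write $\ex_\Q(n,C_4)$ for the largest number of edges in a $C_4$-free subgraph of $\Q_n$, and put
\[
\pi_\Q(C_4)=\lim_{n\to\infty}\frac{\ex_\Q(n,C_4)}{n2^{n-1}}.
\]
The ratio is non-increasing, by averaging over subcubes, so the limit exists.

Erd\H{o}s~\cite{Erdos} conjectured that $\pi_\Q(C_4)=1/2$. The known constructions, such as that of Brass, Harborth and Nienborg~\cite{BHN}, have density tending to $1/2$. Chung~\cite{Chung} proved $\pi_\Q(C_4)\le0.62284$, and all the later improvements that we know of rely on a computer. Thomason and Wagner~\cite{TW} obtained $0.62256$. Balogh, Hu, Lidick\'y and Liu~\cite{BHLL}, and independently Baber~\cite{Baber}, reached $0.6068$ by adapting Razborov's flag algebras~\cite{Razborov}. Their proof is a numerical solution of a semidefinite program over the $99$ $C_4$-free spanning subgraphs of $\Q_3$. Larger computations have given $0.60318$~\cite{Baber}, a bound of $0.59143$ claimed by Layman and Lidick\'y (see~\cite{LV}), and $0.59088405$~\cite{Zhou}.

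Our aim was a simple proof of the bound $0.6068$, and we reach it only in part. For arbitrary subgraphs our constant is larger by $0.0042$.

\begin{theorem}\label{thm:main}
$\pi_\Q(C_4)\le0.611$.
\end{theorem}

We get below $0.6068$ under an additional hypothesis. A square is \emph{empty} if none of its edges belongs to $G$. Call $G$ \emph{balanced} if its empty squares can be given non-negative weights so that each edge of $\Q_n$ that lies in some empty square receives total weight exactly $1$. For instance, $G$ is balanced if all such edges lie in the same number of empty squares.

\begin{theorem}\label{thm:balanced}
Every balanced $C_4$-free subgraph $G$ of $\Q_n$ satisfies
\[
\rho(G)\le\frac{1+\sqrt2}{4}+O(1/n).
\]
\end{theorem}

We do not know whether extremal subgraphs can be taken to be balanced. Thus neither theorem implies the result of~\cite{BHLL}.

Both proofs rest on two observations. A density above $1/2$ forces many empty squares. On the other hand, every square parallel to an empty one must miss an edge, and this limits the degrees at the corners of the empty square. The first observation is known. It is a second moment identity that appears as the ``square identity'' in~\cite{Zhou} and extends the count behind Bialostocki's bound for $2$-colorings~\cite{Bialostocki}. Chung~\cite{Chung} already used vertices that are isolated within a $3$-dimensional subcube, and applied Goodman's inequality~\cite{Goodman} to triples of directions at a vertex. Our Lemma~\ref{lem:triple} is a weighted and directed relative of that step. The proof of Theorem~\ref{thm:main} can be read as a small flag algebra certificate in the setting of~\cite{Baber,BHLL}, but it uses no result of those papers and no list of subgraphs of $\Q_3$.

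Section~\ref{sec:method} contains the notation and three lemmas. Section~\ref{sec:example} illustrates the notation with the bound $2/3$. Theorems~\ref{thm:main} and~\ref{thm:balanced} are proved in Sections~\ref{sec:main} and~\ref{sec:balanced}.

\section{Counting around a missing edge}\label{sec:method}

Fix a $C_4$-free spanning subgraph $G$ of $\Q_n$. We write $\approx$, $\lesssim$ and $\gtrsim$ for relations that hold up to an additive error $O(1/n)$ with an absolute constant.

Let $v^i$ be the neighbor of $v$ in direction $i$. Put $x(v,i)=1$ if $vv^i\in E(G)$, and $x(v,i)=0$ otherwise. A \emph{gap} is a pair $(v,i)$ with $x(v,i)=0$, so each missing edge gives two gaps. Let $r=r(v)$ be the proportion of directions $i$ for which $(v,i)$ is a gap. For a uniformly random vertex we have $\E r=1-\rho(G)$. For a function $f$ on gaps define
\[
\av f=\frac1{n2^n}\sum_{\text{gaps }(v,i)}f(v,i).
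\]
In particular, $\av{g(r)}=\E[r\,g(r)]$ for every function $g$.

The \emph{pattern} of a direction $j$ at a gap $(v,i)$ is the triple
\[
\bigl(x(v,j),\ x(v^i,j),\ x(v^j,i)\bigr).
\]
For $j\ne i$ it records the other three edges of the square through $v$ in directions $i,j$. For $j=i$ it is $000$. Six patterns receive names, which we call \emph{types}, in Table~\ref{tab:types}. The last row names the proportion of directions $j\in[n]$ of each type. These proportions are functions of the gap, and
\begin{equation}\label{eq:sum}
z+a+b+c=r.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
pattern & $000$ & $001$ & $010$ & $011$ & $110$ & $111$\\\hline
type & $Z$ & $A$ & $B$ & $C$ & $S$ & $T$\\\hline
proportion & $z$ & $a$ & $b$ & $c$ & $s$ & $t$\\\hline
\end{tabular}
\caption{Types of directions at a gap.}\label{tab:types}
\end{table}

The first four types describe a digraph. For gaps $(v,i)$ and $(v,j)$ at the same vertex, draw an arc $i\to j$ if $x(v^i,j)=1$. Then $j$ has type $Z$ at $(v,i)$ if there is no arc between $i$ and $j$, type $A$ if the only arc is $j\to i$, type $B$ if the only arc is $i\to j$, and type $C$ if both arcs are present. Hence
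\begin{equation}\label{eq:swap}
j\text{ has type }A\text{ at }(v,i)\iff i\text{ has type }B\text{ at }(v,j).
\end{equation}

\begin{lemma}\label{lem:identities}
The following hold.
\begin{enumerate}
\item[(i)] $\av{z-2s}\approx\E(1-2r)^2$.
\item[(ii)] $\av{g(r)(a-b)}=0$ for every function $g$.
\item[(iii)] $\av{st}=\av{s(1-2r+z+a-s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give the edges of $G$ sign $+1$ and the missing edges sign $-1$. The signs at $v$ have mean $1-2r(v)$. So $\E(1-2r)^2$ is, up to $O(1/n)$, the expected product of the two signs at a random corner of a random square. If a square has signs $\chi_1,\dots,\chi_4$ in cyclic order, the mean of this product over its corners is
\[
\tfrac14(\chi_1+\chi_3)(\chi_2+\chi_4).
\]
No square has four edges in $G$. Hence this mean is $1$ for an empty square, $-1$ for a square with exactly two edges which are opposite, and $0$ otherwise. Up to $O(1/n)$, the first two kinds of square have proportions $\av z$ and $2\av s$.

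(ii) Apply \eqref{eq:swap} at each vertex.

(iii) By inclusion and exclusion, $s+t=1-r(v)-r(v^i)+z+a$. The involution $(v,i)\mapsto(v^i,i)$ preserves $s$, so $\av{s\,r(v^i)}=\av{s\,r(v)}$.
\end{proof}

Next we look at one empty square $F$, with directions $i,j$, and at a third direction $k$. Let $F^k$ be the translate of $F$ in direction $k$, and let $I$ be the set of corners $v$ of $F$ with $x(v,k)=1$. For a corner $v\notin I$ put
\[
m=x(v^i,k)+x(v^j,k),\qquad d=x(v^k,i)+x(v^k,j).
\]
Thus $m$ counts the neighbors of $v$ in $I$, and $d$ is the degree of $v^k$ in $G[F^k]$. In the digraph at $v$, there are $m$ arcs from $\{i,j\}$ to $k$ and $d$ arcs from $k$ to $\{i,j\}$. For $\delta\in\{0,1\}$ define the weight $w_\delta=w_\delta(v,F,k)$ by Table~\ref{tab:w}. Corners in $I$ have weight $0$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
 & $d=0$ & $d=1$ & $d=2$\\\hline
$m=0$ & $6$ & $6-\delta$ & $6+\delta$\\\hline
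$m=1$ & $4$ & $4$ & $4$\\\hline
$m=2$ & $0$ & $0$ & $2$\\\hline
\end{tabular}
\caption{The weight $w_\delta$ of a corner outside $I$.}\label{tab:w}
\end{table}

Let $N$ be the number of edges of $F$ that have both ends in $I$ and whose translate in $F^k$ is missing from $G$. These are the edges at which $k$ has type $S$. Put $N'=1$ if $N\ge1$ and $G[F^k]$ has exactly three edges, and $N'=0$ otherwise.

\begin{lemma}\label{lem:square}
For $\delta\in\{0,1\}$ and $0\le\lambda\le4$,
\[
8|I|+\sum_{v\in F}w_\delta(v,F,k)\le24+(8-\lambda)N+\lambda N'.
\]
\end{lemma}

\begin{proof}
We use only that $F^k$ misses an edge.

If $|I|=4$, all weights vanish, and either $N=N'=1$ or $N\ge2$. In both cases the right side is at least $32$.

If $|I|=3$, the remaining corner has $m=2$. Its weight is $0$ unless $d=2$. If $d=2$, its weight is $2$, and a missing edge of $F^k$ lies over two corners in $I$, so $N\ge1$.

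If $|I|=2$, both remaining corners have $m\ge1$, so the weights sum to at most $8$.

If $|I|=1$, the weights sum to at most $4+4+7\le16$.

If $|I|=0$, note that $G[F^k]$ is a disjoint union of paths with at most three edges. It has at least as many vertices of degree $1$ as of degree $2$, so the weights sum to at most $24$.
\end{proof}

The last lemma bounds the weights from below by a quadratic form. Define a symmetric function $q$ on the types $Z,A,B,C$ by
\begin{gather*}
q(Z,Z)=6,\qquad q(Z,A)=4,\qquad q(A,A)=2,\qquad q(Z,C)=1,\\
q(A,C)=q(C,C)=0,\qquad q(B,X)=-1\ \text{ for every }X.
\end{gather*}
By \eqref{eq:sum}, its quadratic form evaluated at $(z,a,b,c)$ is
\begin{equation}\label{eq:Psi}
\Psi=6z^2+8za+2a^2+2zc-2rb+b^2.
\end{equation}

\begin{lemma}\label{lem:triple}
Let $(v,i)$, $(v,j)$, $(v,k)$ be three distinct gaps. Let $q_i$ be the value of $q$ on the types of $j$ and $k$ at $(v,i)$, and define $q_j$ and $q_k$ likewise. Let $W$ be the sum of the weights $w_1$ of $v$ over the empty squares spanned at $v$ by two of the three directions, each taken with the remaining direction. Then $q_i+q_j+q_k\le W$.
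\end{lemma}

\begin{proof}
Suppose first that none of the three squares is empty, so that type $Z$ does not occur. The only positive value available is $q(A,A)=2$. If it occurs, say as $q_k$, then $q_i=q_j=-1$ by \eqref{eq:swap}. Hence $q_i+q_j+q_k\le0=W$.

Otherwise we may assume that $i$ and $j$ span an empty square. The digraph on $\{i,j,k\}$ is then determined by the types of $k$ at $(v,i)$ and at $(v,j)$. Up to exchanging $i$ and $j$, the possibilities are as follows.
\[
\begin{array}{c|cccccccccc}
\text{types of }k & ZZ&ZA&ZB&ZC&AA&AB&AC&BB&BC&CC\\\hline
q_i & 6&6&6&6&4&4&4&-1&-1&1\\
q_j & 6&4&-1&1&4&-1&1&-1&1&1\\
q_k & 6&-1&4&1&-1&-1&-1&2&0&0\\\hline
W & 6{+}6{+}6&5{+}4&4{+}5&4{+}4&7&4&4&0&0&2
\end{array}
\]
The inequality is strict in column $AB$ and is an equality in the other columns.
\end{proof}

\section{An example}\label{sec:example}

Lemma~\ref{lem:identities}(i) alone gives the bound $2/3$, which is the worked example of~\cite{BHLL}. Since $z\le r$ and $s\ge0$,
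\[
\E(1-2r)^2\approx\av{z-2s}\le\av r=\E r^2.
\]
Thus $\E[3r^2-4r+1]\lesssim0$, and convexity gives $\E r\gtrsim1/3$.

Equality in $z\le r$ means that any two gaps at a vertex span an empty square. In the next two sections we replace this crude estimate by Lemma~\ref{lem:square}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

All decimals in this section are exact.

We first average Lemma~\ref{lem:square} with $\delta=1$ and $\lambda=2.8$. Choose a vertex $v$ and distinct directions $i,j,k$ uniformly at random. Let $F$ be the square through $v$ in directions $i,j$, and let $\one$ be the indicator that $F$ is empty. Given $F$ and $k$, the corner $v$ and the edge $vv^i$ are uniform among the four corners and the four edges of $F$. Moreover, choosing $i,j,k$ independently instead changes the expectation of a bounded function by $O(1/n)$. Therefore
\[
\E[\one]\approx\av z,\qquad
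\E[\one\cdot|I|]\approx4\av{z(1-r)},\qquad
\E[\one\cdot N]\approx4\av{zs}.
\]
Suppose that $N'=1$ and that the missing edge of $F^k$ lies over $vv^i$. Then $(v^k,i)$ is a gap at which $k$ has type $S$ and $j$ has type $T$. Since $v^k$ is also a uniform vertex,
\[
\E[\one\cdot N']\lesssim4\av{st}.
\]
Finally, average Lemma~\ref{lem:triple}, counting both sides as $0$ unless $(v,i),(v,j),(v,k)$ are all gaps. By the symmetry among $i,j,k$, this gives $\E[\one\cdot w_1(v,F,k)]\gtrsim\av\Psi$. The sum of the weights over the four corners therefore contributes at least $4\av\Psi-O(1/n)$.

We insert these estimates into Lemma~\ref{lem:square} and divide by $4$, obtaining
\[
\av{\Psi+2z-8rz-5.2\,sz-2.8\,st}\lesssim0.
\]
Now use \eqref{eq:Psi}, eliminate $c$ by \eqref{eq:sum}, and eliminate $t$ by Lemma~\ref{lem:identities}(iii). The result is
\begin{equation}\label{eq:Phi}
\av\Phi\lesssim0,
\end{equation}
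where
\begin{align*}
\Phi={}&4z^2+6za+2a^2-2zb+b^2-8sz-2.8\,sa+2.8\,s^2\\
&+(2-6r)z-2rb+(5.6\,r-2.8)s.
\end{align*}

Next we complete a square. Put
\[
u=1.5\,r-0.1875,\qquad y=2z+1.4\,a-0.5\,b-1.6\,s.
\]
Expanding, with $c=r-z-a-b$, gives the identity
\begin{align*}
\Phi-1.25(z-2s)-2.8\,u(a-b)={}&\bigl[y^2-2uy\bigr]\\
&+\bigl[0.75\,b^2+(0.7\,r-0.3375)b\bigr]\\
&+\bigl[0.24\,s^2+(0.3-0.8\,r)s\bigr]\\
&+a(0.4\,z+0.04\,a+1.4\,b+3.28\,s)+1.6\,sc.
\end{align*}
The last line is non-negative. Minimizing the three brackets over $y$, $b$ and $s$ shows that the right side is at least $-\beta(r)$, where
\[
\beta(r)=u^2+\frac{(0.7\,r-0.3375)^2}{3}+\frac{(0.3-0.8\,r)^2}{0.96}
=3.08\,r^2-1.22\,r+0.166875.
\]
Since $u$ depends only on $r$, parts (i) and (ii) of Lemma~\ref{lem:identities} turn \eqref{eq:Phi} into $\E\varphi(r)\lesssim0$, where
\[
\varphi(r)=1.25(1-2r)^2-r\beta(r)=1.25-5.166875\,r+6.22\,r^2-3.08\,r^3.
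\]

It remains to compare $\varphi$ with its tangent at $r_0=0.389$. We have $\beta(r_0)=0.15836368$, and so
\[
r_0\beta(r_0)<0.061604<0.061605=1.25(1-2r_0)^2.
\]
Thus $\varphi(r_0)>0$. Also $\varphi'(r_0)<-1.7$, and for $0\le r\le1$,
\[
\varphi(r)-\varphi(r_0)-\varphi'(r_0)(r-r_0)=(r-r_0)^2\bigl(6.22-3.08(2r_0+r)\bigr)\ge0,
\]
because $3.08\cdot1.778<6.22$. Taking expectations gives $\varphi'(r_0)(\E r-r_0)\lesssim0$, that is, $\E r\gtrsim r_0$. Hence $\rho(G)\le0.611+O(1/n)$. \qed

\section{Proof of Theorem~\ref{thm:balanced}}\label{sec:balanced}

Here we apply Lemma~\ref{lem:square} to each empty square separately, with $\delta=\lambda=0$. Lemma~\ref{lem:triple} is not needed.

Let $U$ be the set of gaps whose edge lies in an empty square. Put $U_v=\{k:(v,k)\in U\}$ and $p=p(v)=|U_v|/n$. For $(v,i)\in U$, let $a'$ and $b'$ be the proportions of directions $k\in[n]$ that lie in $U_v$ and have type $A$ and type $B$, respectively. Every direction of type $Z$ at such a gap lies in $U_v$.

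For $k\in U_v$, define $\alpha(v,i,k)$ to be $3$, $3$, $-1$ or $1$ according as $k$ has type $Z$, $A$, $B$ or $C$ at $(v,i)$. For $k\notin U_v$, put $\alpha(v,i,k)=0$. The mean of $\alpha(v,i,k)$ over $k\in[n]$ is
\[
p+2z+2a'-2b'.
\]

Let $v$ be a corner of an empty square $F$ with directions $i,j$, and let $k\ne i,j$. We claim that
\[
\alpha(v,i,k)+\alpha(v,j,k)\le w_0(v,F,k).
\]
This is clear if $k\notin U_v$. If $k\in U_v$, then $m$ counts how many of the two types of $k$ belong to $\{B,C\}$. The left side equals $6$ when $m=0$, and it is at most $4$ when $m=1$. When $m=2$, it equals $2$ if both types are $C$, in which case $d=2$, and it is at most $0$ otherwise. This proves the claim.

Substitute the claim into Lemma~\ref{lem:square} and average over $k$. The square $F$ contains eight gaps, two at each corner and two on each edge. Up to $O(1/n)$, the mean of $8|I|$ is the sum of $4(1-r)$ over these gaps, and the mean of $8N$ is the sum of $4s$. Consequently
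\begin{equation}\label{eq:face}
\sum_{\text{gaps of }F}h\lesssim0,\qquad\text{where}\quad h=1-4r+p+2(z-2s)+2(a'-b').
\end{equation}

Multiply \eqref{eq:face} by the weight that the balance condition assigns to $F$, and sum over all empty squares. Each gap in $U$ is counted with total weight $1$, and the weights sum to $|U|/8\le n2^n/8$. Hence $\av{\one_Uh}\lesssim0$.

We estimate the three parts of $h$. First, \eqref{eq:swap}, applied inside each set $U_v$, gives
\[
\av{\one_U(a'-b')}=0.
\]
Second, $z=1/n$ at the gaps outside $U$, so Lemma~\ref{lem:identities}(i) gives
\[
\av{\one_U(z-2s)}\gtrsim\av{z-2s}\approx\E(1-2r)^2.
\]
Third,
\[
\av{\one_U(1-4r+p)}=\E[p(1-4r+p)]\ge-\tfrac14\,\E(4r-1)^2.
\]
Together these show that
\[
\E[16r^2-24r+7]=\E\bigl[8(1-2r)^2-(4r-1)^2\bigr]\lesssim0.
\]
The polynomial on the left is convex, with simple roots $(3\pm\sqrt2)/4$. By Jensen's inequality, $\E r\gtrsim(3-\sqrt2)/4$. Therefore $\rho(G)\le(1+\sqrt2)/4+O(1/n)$. \qed

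\section{Conclusion}

A second moment identity and an inequality for a single empty square suffice to prove $\pi_\Q(C_4)\le0.611$ by hand. The inequalities used for this bound all live in $3$-dimensional subcubes, as do those optimized in~\cite{BHLL}. We therefore do not expect a different choice of our constants to reach $0.6068$.

The proof of Theorem~\ref{thm:balanced} has an extra freedom, since it weights the empty squares unequally. Balance is used only to count every gap of $U$ exactly once. This makes the arcs cancel and keeps $z$ and $s$ in the combination $z-2s$. Removing the hypothesis at a cost of at most $0.003$ in the constant would give a computer-free proof of the full theorem of Balogh, Hu, Lidick\'y and Liu. We have not been able to do this.

\end{document}
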